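\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mc}{\textsc{Multicut}}
\newcommand{\dagmc}{\textsc{Multicut in DAGs}}
\newcommand{\pmc}{\textsc{Partial Multicut}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Enum}{\mathrm{Enum}}

\title{Multicut in directed acyclic graphs with polynomial dependence\\ on the number of terminal pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \mc{} problem we are given a digraph with $n$ vertices and $m$ arcs, $r$ terminal pairs and an integer $p$, and we want to separate all the pairs by deleting at most $p$ nonterminal vertices. Kratsch, Pilipczuk, Pilipczuk and Wahlstr\"om solved the problem on acyclic digraphs in time $2^{O(r^2p+r2^{O(p)})}n^{O(1)}$. We give a deterministic algorithm with running time $r^{O(p)}2^{O(p^2)}(n+m)$. It also maximizes the number of separated pairs when not all of them can be separated, and it extends to digraphs whose strong components have small feedback vertex sets or small cycle rank. Under the Exponential Time Hypothesis, the exponent $O(p)$ of $r$ is optimal for the maximization version, and optimal up to a factor of $\log p$ for \mc{} itself.
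\end{abstract}

\section{Introduction}

A problem is \emph{fixed-parameter tractable} (FPT) if instances of size $n$ with parameter $p$ can be solved in time $f(p)n^{O(1)}$ for a computable function $f$. Graph cut problems have been studied from this viewpoint since the work of Marx~\cite{marx-sep}, who introduced important separators. For \mc{} there are two natural parameters: the size $p$ of the cutset and the number $r$ of terminal pairs.

In undirected graphs the parameter $p$ suffices, as shown by Marx and Razgon~\cite{mr} and by Bousquet, Daligault and Thomass\'e~\cite{bdt}. In digraphs, the problem parameterized by $p$ is FPT for two pairs~\cite{chm} and for three pairs~\cite{three}, but W[1]-hard for four pairs~\cite{pw}.

Directed acyclic graphs (DAGs) lie between these cases. Kratsch, Pilipczuk, Pilipczuk and Wahlstr\"om~\cite{kppw} proved that on DAGs the problem is W[1]-hard parameterized by $p$, but can be solved in time $2^{O(r^2p+r2^{O(p)})}n^{O(1)}$. Their search tree has depth up to $(r+1)p$. At every node they guess a subset of the sources and apply the shadow removal technique of~\cite{mr,chm}. Shadow removal has since been made faster by Chitnis et al.~\cite{cchm} and by Chu et al.~\cite{chu}. These improvements concern the second term of the exponent and do not affect the factor $2^{O(r^2p)}$. The hardness proof, however, uses $n^{\Omega(1)}$ pairs, so it does not explain an exponential dependence on $r$.

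\paragraph{Our results.}
We show that for every fixed $p$ the dependence on $r$ is polynomial, while the dependence on the size of the graph is linear.

\medskip
\noindent\fbox{\begin{minipage}{0.96\textwidth}
\dagmc\\
\textbf{Input:} A DAG $G$ with $n$ vertices and $m$ arcs, terminal pairs $(s_1,t_1),\ldots,(s_r,t_r)$, and an integer $p\ge1$.\\
\textbf{Question:} Can one delete at most $p$ nonterminal vertices so that no $s_i$ has a path to $t_i$?
\end{minipage}}

\begin{theorem}\label{thm:main}
\dagmc{} can be solved deterministically in time $r^{O(p)}2^{O(p^2)}(n+m)$.
\end{theorem}

In particular, the problem is FPT parameterized by $p$ alone whenever $r=n^{o(1)}$. This range is best possible, since padding with isolated vertices makes the hardness result of~\cite{kppw} hold for $r\le n^{\varepsilon}$, for every fixed $\varepsilon>0$.

Theorem~\ref{thm:main} follows from a statement that is more general in two ways. First, the algorithm need not know which pairs are to be separated. Let $T$ be a set of terminals in a digraph $G$. A vertex set $Z'$ \emph{dominates} a vertex set $Z$ in $(G,T)$ if $|Z'|\le|Z|$, $Z'\cap T=Z\cap T$, and $Z'$ separates every ordered pair of terminals that $Z$ separates. A family of vertex sets is \emph{$p$-complete} if every set of at most $p$ vertices is dominated by one of its members.

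Second, the digraph may have cycles. A \emph{$(d,w)$-ranking} assigns to every vertex a rank in $\{0,\ldots,d\}$ so that, in every strongly connected subgraph with at least two vertices, the largest rank is positive and is attained by at most $w$ vertices. DAGs are the case $d=0$. The case $d=1$ says that every strong component has a feedback vertex set of size at most $w$. The case $w=1$ says that the cycle rank~\cite{eggan} is at most $d$.

\begin{theorem}\label{thm:family}
Given a digraph $G$ with a $(d,w)$-ranking, a set $T$ of $k\ge1$ terminals and an integer $p\ge1$, one can compute a $p$-complete family of size at most $N$ in time $N\cdot(n+m)$, where
\[N=\bigl(2^p(k+wd)\bigr)^{O(p(d+1))}.\]
\end{theorem}

The family also solves \pmc{}, in which we ask for at most $p$ nonterminals that separate at least a given number of the $r$ pairs.

\begin{corollary}\label{cor:cyclic}
\mc{} and \pmc{} can be solved
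\begin{enumerate}
\item in time $r^{O(p)}2^{O(p^2)}(n+m)$ on DAGs;
\item in time $(r+w)^{O(p)}2^{O(p^2)}n^{O(1)}$ on digraphs in which every strong component has a feedback vertex set of size at most $w$;
\item in time $(2^p(r+d))^{O(p(d+1))}(n+m)$ on digraphs given with a $(d,1)$-ranking.
\end{enumerate}
\end{corollary}

Our proof takes three ideas from~\cite{kppw}. We consider the solution vertices that are reachable from the fewest sources, we look at the first vertex near them that loses a source, and we flatten this part of the graph if there is no such vertex. The new point is that these ideas give a short explicit list containing a vertex that is cut off from all relevant sources. The list is built without guessing a set of sources and without shadow removal. The branching used in~\cite{kppw} to reduce the degrees of the sources is replaced by the fault-tolerant sparsification of Baswana, Choudhary and Roditty~\cite{bcr}. As a result, on a DAG every branching step deletes a vertex, and the search tree has depth at most $p$.

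We also prove lower bounds on the exponent. If $G$ consists of $k/2$ disjoint paths of length two whose ends are the terminals, then every $p$-complete family has at least $\binom{k/2}{p}$ members. So for DAGs the exponent of $k$ in Theorem~\ref{thm:family} is optimal up to a constant factor. For running times we assume the Exponential Time Hypothesis (ETH)~\cite{ipz}.

\begin{theorem}\label{thm:lb}
Under ETH, \dagmc{} cannot be solved in time $f(p)\,r^{o(p/\log p)}n^{O(1)}$ for any computable function $f$.
\end{theorem}

\begin{theorem}\label{thm:lb-partial}
Under ETH, \pmc{} on DAGs cannot be solved in time $f(p)\,r^{o(p)}n^{O(1)}$ for any function $f$.
\end{theorem}

We do not show that the factor $2^{O(p^2)}$ is necessary. For two pairs it is not: that case reduces to \textsc{Directed Multiway Cut}~\cite{chm}, which can be solved in time $p^{O(p)}n^{O(1)}$~\cite{chu}.

\paragraph{Organization of the paper.}
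Section~\ref{sec:prel} collects the facts on separators that we need. Section~\ref{sec:alg} proves Theorems~\ref{thm:main} and~\ref{thm:family} and Corollary~\ref{cor:cyclic}. Section~\ref{sec:lb} proves the lower bounds, and Section~\ref{sec:conc} lists the remaining gaps.

\section{Preliminaries}\label{sec:prel}

Digraphs have no loops. For a vertex set $U$, we write $N^+(U)$ and $N^-(U)$ for the sets of out-neighbours and in-neighbours of $U$ that lie outside $U$. A path may consist of a single vertex. Paths are \emph{disjoint} if they share no vertex, not even an endpoint. A path or walk is \emph{$Z$-free} if it contains no vertex of $Z$. A set $Z$ \emph{separates} $X$ from $Y$ if there is no $Z$-free path from $X$ to $Y$; the sets $X$, $Y$ and $Z$ may intersect. By Menger's theorem, the minimum size $\lambda(X,Y)$ of such a set equals the maximum number of disjoint $X$--$Y$ paths. A strong component is \emph{nontrivial} if it has at least two vertices.

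\subsection{Closest cuts and important separators}

The tools of this subsection are known in slightly different forms. We prove the versions that we use.

For vertex sets $X$ and $U$, let $\partial_XU=(X\cup N^+(U))\setminus U$. If $U\cap Y=\emptyset$, then $\partial_XU$ separates $X$ from $Y$. Conversely, suppose that $Z$ separates $X$ from $Y$, and let $U$ be the set of vertices reachable from $X$ by $Z$-free paths. Then $U\cap Y=\emptyset$ and $\partial_XU\subseteq Z$. Hence $\lambda(X,Y)$ is the minimum of $|\partial_XU|$ over all $U$ disjoint from $Y$. The function $|\partial_XU|=|X\cup U\cup N^+(U)|-|U|$ is submodular, so one minimizer $U(X,Y)$ is contained in all the others.

\begin{definition}[\textbf{closest cut}, cf.~\cite{kw}]
The \emph{closest cut} between $X$ and $Y$ is $C(X,Y)=\partial_XU(X,Y)$.
\end{definition}

In time $O(p(n+m))$, the augmenting path algorithm either finds $p+1$ disjoint $X$--$Y$ paths or computes $C(X,Y)$.

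\begin{lemma}\label{lem:closest}
Let $C=C(X,Y)$.
\begin{enumerate}
\item The only set of size at most $|C|$ that separates $X$ from $C$ is $C$ itself.
\item If $c\in C\setminus X$, then $C(X\cup\{c\},Y)=C$.
\item If $c\in C\setminus X$, then $C'=C(X,Y\cup N^-(c))$ satisfies $|C'|>|C|$ and $C\cap X\subseteq C'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $U=U(X,Y)$. For the first claim, let $Z$ be such a set, and let $U'$ be the set of vertices reachable from $X$ by $Z$-free paths. These paths avoid $C=\partial_XU$, so $U'\subseteq U$. Since $\partial_XU'\subseteq Z$, the set $U'$ is a minimizer. Thus $U'=U$ and $C\subseteq Z$.

For the second claim, we have $\partial_{X\cup\{c\}}U'\supseteq\partial_XU'$ for every $U'$, with equality for $U'=U$. So $U$ remains a minimizer, and no new minimizer appears.

For the third claim, let $U'=U(X,Y\cup N^-(c))$. As $c\notin X$, the vertex $c$ has an in-neighbour in $U$, so $U\not\subseteq U'$. Hence $U'$ is not a minimizer for $(X,Y)$, and $|C'|>|C|$. Submodularity and $|\partial_X(U\cup U')|\ge|\partial_XU|$ give $|\partial_X(U\cap U')|\le|\partial_XU'|$, and therefore $U'\subseteq U$. It follows that $C\cap X=X\setminus U\subseteq X\setminus U'\subseteq C'$.
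\end{proof}

The next lemma uses the branching of Chen, Liu and Lu~\cite{cll} that enumerates important separators. Note that $Z$ is not assumed to separate $X$ from $Y$.

\begin{lemma}\label{lem:list}
Given $X$, $Y$ and $p\ge1$, one can compute in time $O(4^pp(n+m))$ a family $\LL(X,Y)$ of at most $4^p$ sets, each of size at most $p+1$, with the following property. For every set $Z$ of size at most $p$ there is $L\in\LL(X,Y)$ such that, if $Z$ separates $L\cap X$ from $Y$, then
\[|L|\le|Z|,\qquad L\text{ separates }X\text{ from }Y,\qquad Z\text{ separates }L\text{ from }Y.\]
\end{lemma}
\begin{proof}
Run the following recursion from $(X',Y')=(X,Y)$. If there are $p+1$ disjoint $X'$--$Y'$ paths, output the set of their first vertices and stop. Otherwise compute $C=C(X',Y')$. If $C\subseteq X'$, output $C$ and stop. Otherwise choose $c\in C\setminus X'$, and recurse on $(X'\cup\{c\},Y')$ and on $(X',Y'\cup N^-(c))$.

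At a node that branches, $|C|+|C\cap X'|$ lies between $1$ and $2p-1$. By Lemma~\ref{lem:closest}, this quantity is strictly larger in both children. So the tree has at most $4^p$ nodes.

Given $Z$, descend from the root, taking the first child if $Z$ separates $c$ from $Y$ and the second child otherwise. Two invariants hold along the way: $Z$ separates $X'\setminus X$ from $Y$, and every vertex of $Y'\setminus Z$ has a $Z$-free path to $Y$. Let $L\subseteq X'$ be the set output at the leaf, and suppose that $Z$ separates $L\cap X$ from $Y$. By the first invariant $Z$ separates $L$ from $Y$, and by the second it separates $L$ from $Y'$. At both kinds of leaves there are $|L|$ disjoint $L$--$Y'$ paths, so $|L|\le|Z|\le p$. Hence $L=C(X',Y')$, and this set separates $X$ from $Y$.
\end{proof}

We next push a separator towards the sources, as in~\cite{marx-sep,mr}. Our algorithm will know only a superset of the sources, so the result must be determined by few of them. The argument giving the bound $2|S|$ below is due to Anand, Lee, Li and Saranurak~\cite{alls}.

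\begin{lemma}\label{lem:push}
Let $y$ be reachable from $X$, and let $Z$ be a set of size at most $p$ that separates $X$ from $y$. Then there are $S_0\subseteq Z$, $X'\subseteq X$ and $S\in\LL(X',\{y\})$ such that $1\le|S|\le|S_0|$, $|X'|\le2|S|$, the set $S$ separates $X$ from $S_0$, and every vertex of $S$ is reachable from $X$.
\end{lemma}
\begin{proof}
Let $S_0$ be an inclusion-minimal subset of $Z$ that separates $X$ from $y$, and let $S=C(X,S_0)$. Then $S$ separates $X$ from $S_0$, hence from $y$, and $1\le|S|\le|S_0|$. As $S$ is a minimum separator, every $v\in S$ lies on an $X$--$S_0$ path $P_v$ that meets $S$ only in $v$. We may assume that only the last vertex of $P_v$ is in $S_0$.

We claim that every $v\in S$ has a path to $y$ that meets $S$ only in $v$. Let $z$ be the last vertex of $P_v$. By the minimality of $S_0$, there is a $z$--$y$ path $Q$ that meets $S_0$ only in $z$. If $Q$ contained a vertex $u\in S\setminus\{z\}$, then following $P_u$ up to $u$ and $Q$ afterwards would give an $S_0$-free walk from $X$ to $y$. So the part of $P_v$ from $v$ to $z$, followed by $Q$, contains the required path.

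By Lemma~\ref{lem:closest}(1), $C(X,S)=S$. Take $|S|$ disjoint $X$--$S$ paths, using one-vertex paths for the vertices of $S\cap X$, and let $X_0$ be the set of their first vertices. For $v\in S\setminus X$, Lemma~\ref{lem:closest}(3) gives $\lambda(X,S\cup N^-(v))>|S|$. One augmentation step therefore gives a vertex $x_v\in X$ and $|S|+1$ disjoint paths from $X_0\cup\{x_v\}$ to $S\cup N^-(v)$. Let $X'$ consist of $X_0$ and all the vertices $x_v$. Then $|X'|\le2|S|$.

Since $S$ separates $X'$ from $y$, Lemma~\ref{lem:list} gives $L\in\LL(X',\{y\})$ such that $|L|\le|S|$, $L$ separates $X'$ from $y$, and $S$ separates $L$ from $y$. Take a path from $X'$ to some $v\in S$, and extend it to $y$ using the claim. The resulting walk meets $L$. It cannot do so after $v$, because $S$ separates $L$ from $y$. Thus $L$ separates $X'$ from $S$.

Suppose that there is a vertex $v\in S\setminus L$. Then $v\notin X'$, so $v\notin X$. Moreover, $L$ separates $X'$ from $S\cup N^-(v)$, although there are $|S|+1$ disjoint paths between these sets. This contradiction shows that $S=L$.
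\end{proof}

\section{The algorithm}\label{sec:alg}

Throughout this section the integer $p$ and the ranking are fixed. The ranking remains valid in every subgraph, and domination is transitive.

\subsection{Potential function and simple operations}

\begin{definition}[\textbf{potential}]
If a vertex lies in a nontrivial strong component of $G-T$, its potential is one plus the largest rank in that component. Every other vertex has potential one. We write $\phi_{G,T}(Z)$ for the sum of the potentials of the vertices of $Z$.
\end{definition}

A set of at most $p$ vertices has potential at most $p(d+1)$. The algorithm uses two operations. The first deletes a set of vertices.

\begin{lemma}\label{lem:delete}
Let $S\subseteq V(G)$, $S_0\subseteq Z$ and $Z_1=Z\setminus(S_0\cup S)$. Then $\phi_{G-S,T\setminus S}(Z_1)\le\phi_{G,T}(Z)-|S_0|$. If $Z'$ dominates $Z_1$ in $(G-S,T\setminus S)$, then $Z'\cup S$ dominates $(Z\setminus S_0)\cup S$ in $(G,T)$.
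\end{lemma}
\begin{proof}
Deleting vertices only splits or shrinks strong components, so no potential increases. This gives the inequality. The second claim follows from the definition of domination, as $Z_1\cup S=(Z\setminus S_0)\cup S$.
\end{proof}

The second operation is never used on a DAG. For a nontrivial strong component $K$ of $G-T$, let $T_K$ consist of $T$ and the at most $w$ vertices of largest rank in $K$.

\begin{lemma}\label{lem:open}
If $Z$ meets $K$, then $\phi_{G,T_K}(Z)<\phi_{G,T}(Z)$. A set that dominates $Z$ in $(G,T_K)$ also dominates $Z$ in $(G,T)$.
\end{lemma}
\begin{proof}
The largest rank in $K$ is positive, and all vertices of $K$ with this rank become terminals. So the potential of every vertex of $K$ decreases, and no other potential changes. The second claim holds because $T\subseteq T_K$.
\end{proof}

\subsection{Degree reduction}

The following lemma is a form of the theorem of Baswana, Choudhary and Roditty~\cite{bcr} on fault-tolerant reachability. Its connection with important separators was observed by Lokshtanov et al.~\cite{lmsz}.

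\begin{lemma}\label{lem:rep}
Given vertex sets $X$ and $Y$ in a digraph, one can compute in time $O(4^pp(n+m))$ a set $X^*\subseteq X$ of size at most $(p+1)4^p$ such that every set of at most $p$ vertices that separates $X^*$ from $Y$ also separates $X$ from $Y$.
\end{lemma}
\begin{proof}
Let $X^*$ consist of the vertices of $X$ that occur in a member of $\LL(X,Y)$. Suppose that $|Z|\le p$ and $Z$ separates $X^*$ from $Y$. Lemma~\ref{lem:list} gives a set $L$ such that $L$ separates $X$ from $Y$ and $Z$ separates $L$ from $Y$. Hence $Z$ separates $X$ from $Y$.
\end{proof}

We call $X^*$ the \emph{representative} of $X$ with respect to $Y$.

Let $H=G-T$ and $k=|T|$. For $s,t\in T$, let $A_s=N^+(s)\setminus T$ and $B_t=N^-(t)\setminus T$, where the neighbourhoods are taken in $G$. For $v\in V(H)$, let
\[\sigma(v)=\{s\in T: v\text{ is reachable from }A_s\text{ in }H\}.\]
The \emph{level} of $v$ is $|\sigma(v)|$. The sets $\sigma(v)$ can only grow along a path of $H$.

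For $1\le h\le k$, let $A_s^h$ be the set of vertices $v$ of level at least $h$ for which $H$ has an $A_s$--$v$ path whose other vertices all have level less than $h$. For a pair $i=(s,t)\in T^2$, let $E_i^h$ be the representative of $A_s^h$ with respect to $B_t$ in $H$.

\begin{lemma}\label{lem:degree}
Let $i=(s,t)$, and suppose that every $A_s$--$B_t$ path in $H$ contains a vertex of level at least $h$. Let $Z'$ be a set of at most $p$ vertices of $H$, all of level at least $h$. Then, in $H$, the set $Z'$ separates $A_s$ from $B_t$ if and only if it separates $E_i^h$ from $B_t$.
\end{lemma}
\begin{proof}
A $Z'$-free path from $E_i^h$ to $B_t$ can be extended backwards to $A_s$ through vertices of level less than $h$, and it remains $Z'$-free. Conversely, if $Z'$ separates $E_i^h$ from $B_t$, then it separates $A_s^h$ from $B_t$. On every $A_s$--$B_t$ path, the first vertex of level at least $h$ belongs to $A_s^h$.
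\end{proof}

\subsection{Overview of the branching step}

One step of the algorithm is described by the following lemma, which holds for all digraphs.

\begin{lemma}\label{lem:step}
There is a constant $c$ with the following property. Let $G$ be a digraph with a set $T$ of $k$ terminals, and let $M=(2^p(k+1))^c$. In time $O(M^p(n+m))$ one can compute a set $D$ of at most $M$ nonterminals and a family $\Ss$ of nonempty vertex sets, with at most $M^j$ members of each size $j$, such that every nonempty set $Z$ of size at most $p$ satisfies one of the following conditions.
\begin{enumerate}
\item[(a)] A proper subset of $Z$ dominates $Z$.
\item[(b)] There are $S\in\Ss$ and $S_0\subseteq Z$ with $|S|\le|S_0|$ such that $(Z\setminus S_0)\cup S$ dominates $Z$.
\item[(c)] Some nontrivial strong component of $G-T$ meets both $Z$ and $D$.
\end{enumerate}
\end{lemma}

We first derive the results stated in the introduction.

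\begin{proof}[Proof of Theorem~\ref{thm:family}]
We define a recursive procedure $\Enum(G,T,\ell)$. It always outputs the empty set. If $\ell\ge1$, it also applies Lemma~\ref{lem:step} and branches in two ways.
\begin{enumerate}
\item For every $S\in\Ss$ with $|S|\le\ell$, it outputs $Z'\cup S$ for all outputs $Z'$ of $\Enum(G-S,T\setminus S,\ell-|S|)$.
\item For every nontrivial strong component $K$ of $G-T$ that meets $D$, it outputs all outputs of $\Enum(G,T_K,\ell-1)$.
\end{enumerate}

We claim that every $Z$ with $|Z|\le p$ and $\phi_{G,T}(Z)\le\ell$ is dominated by an output of $\Enum(G,T,\ell)$. We use induction on $\phi_{G,T}(Z)$, the case $Z=\emptyset$ being trivial. In case (a), apply the induction hypothesis to the proper subset. In case (b), we have $|S|\le|S_0|\le\ell$. By Lemma~\ref{lem:delete}, the induction hypothesis applies to $Z\setminus(S_0\cup S)$ in the call made for $S$, and it gives an output that dominates $(Z\setminus S_0)\cup S$, and hence $Z$. In case (c), apply Lemma~\ref{lem:open} and the induction hypothesis in the call made for the component. This proves the claim, so $\Enum(G,T,p(d+1))$ outputs a $p$-complete family.

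Terminals are added only if $d\ge1$, so every call has at most $k+2wpd$ terminals. Let $M=(2^p(k+wd))^{O(1)}$ be the corresponding value in Lemma~\ref{lem:step}. The largest number $a_\ell$ of nodes in a recursion tree with parameter $\ell$ satisfies $a_0=1$ and
\[a_\ell\le1+Ma_{\ell-1}+\sum_{j=1}^{\ell}M^ja_{\ell-j}.\]
By induction, $a_\ell\le1+(\frac14+\frac13)(4M)^\ell\le(4M)^\ell$ for $\ell\ge1$. Each node contributes one set and takes time $O(M^p(n+m))$. The bounds follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:cyclic}]
Apply Theorem~\ref{thm:family} to the set $T$ of the at most $2r$ terminals. For every member of the family that has size at most $p$ and avoids $T$, count the separated pairs in time $O(r(n+m))$. By the definition of domination, the best of these members is optimal. Taking $d=0$ proves Theorem~\ref{thm:main} and the first item. Taking $w=1$ proves the third item.

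For the second item we use the algorithm of Even, Naor, Schieber and Sudan~\cite{enss}. In a digraph with a feedback vertex set of size $w$, it finds one of size $w^{O(1)}$ in polynomial time. Run it on every strong component, and give rank one to the vertices found and rank zero to all others. This is a $(1,w^{O(1)})$-ranking.
\end{proof}

The proof of Lemma~\ref{lem:step} goes as follows. Let $h$ be the lowest level of a vertex of $Z$. By Lemma~\ref{lem:degree}, we may take as sources the small sets $E_i^h$ of the pairs $i$ that $Z$ separates. If we know one vertex that $Z$ cuts off from all these sources, then Lemma~\ref{lem:push} gives (b). We list three kinds of candidates for such a vertex. If the first two kinds fail, then a vertex of level $h$ that is not cut off loses none of its sources. If the third kind fails as well, then the vertices of level $h$ in $Z$ are redundant.

\subsection{Candidates and their correctness}

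We now prove Lemma~\ref{lem:step}. Unless stated otherwise, paths and separation refer to $H=G-T$. Let $K(v)$ be the strong component of $H$ that contains $v$. Let $R_i^h$ be the set of vertices reachable from $E_i^h$, and let $P_i^h$ be the set of vertices of level exactly $h$ in $R_i^h$. Let $H^h$ be obtained from $H$ by deleting all arcs that enter vertices of level $h$.

Let $D$ be the union of the sets $E_i^h$ over all $1\le h\le k$ and $i\in T^2$. The \emph{candidates} are the following vertices.
\begin{enumerate}
\item[(C1)] All vertices of $D$.
\item[(C2)] For every $e\in D$ and all $h$ and $i$, one arbitrary vertex of $N^-(K(e))\cap R_i^h$, if this set is nonempty.
\item[(C3)] For all $h$ and $i=(s,t)$, the vertices of the representative $F_i^h$ of $P_i^h$ with respect to $B_t$ in the digraph $H^h$.
\end{enumerate}
The family $\Ss$ contains all singletons of terminals. In addition, for every candidate $y$ and every $X'\subseteq D$ of size at most $2p$, it contains all nonempty $S\in\LL(X',\{y\})$ with $|X'|\le2|S|$.

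By Lemma~\ref{lem:rep}, the set $W$ of candidates has size $(2^p(k+1))^{O(1)}$, and $D\subseteq W$. The family $\Ss$ has at most $k+|W|(|D|+1)^{2j}4^p$ members of size $j$. Every object above is computed by graph searches or by Lemmas~\ref{lem:list} and~\ref{lem:rep}. So the bounds on size and time hold for a sufficiently large constant $c$.

Now suppose that a nonempty set $Z$ of size at most $p$ satisfies none of (a), (b) and (c). We derive a contradiction. The set $Z$ contains no terminal $t$, as otherwise (b) holds with $S=S_0=\{t\}$. Let
\[I=\{(s,t)\in T^2: Z\text{ separates }A_s\text{ from }B_t\}.\]
Call a set $Z'\subseteq V(H)$ \emph{good} if $|Z'|\le|Z|$ and $Z'$ separates $A_s$ from $B_t$ for all $(s,t)\in I$.

\begin{lemma}\label{lem:good}
Every good set $Z'$ dominates $Z$.
\end{lemma}
\begin{proof}
Neither set contains a terminal. Take a $Z'$-free path between two terminals in $G$, and split it at all its terminals. A piece from $s$ to $t$ is either a single arc, or its interior is a $Z'$-free $A_s$--$B_t$ path in $H$. In the second case $(s,t)\notin I$, so the interior can be replaced by a $Z$-free $A_s$--$B_t$ path. We obtain a $Z$-free walk in $G$ with the same ends.
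\end{proof}

Since (a) fails, no proper subset of $Z$ is good. Vertices of level zero lie on no $A_s$--$B_t$ path, so $Z$ contains none of them. Let $h\ge1$ be the lowest level of a vertex of $Z$, and put
\[E=\bigcup_{i\in I}E_i^h,\qquad R=\bigcup_{i\in I}R_i^h,\qquad P=\bigcup_{i\in I}P_i^h.\]
Thus $R$ is the set of vertices reachable from $E$. All its vertices have level at least $h$, and $P$ consists of those of level exactly $h$. Lemma~\ref{lem:degree} applies to every pair in $I$, because the paths of such a pair meet $Z$. It gives the following criterion for a set $Z'$ of at most $|Z|$ vertices, all of level at least $h$:
\begin{equation}\label{eq:good}
Z'\text{ is good}\iff Z'\text{ separates }E_i^h\text{ from }B_t\text{ for all }i=(s,t)\in I.
\end{equation}
In particular, $Z\cap R$ is good. Hence $Z\subseteq R$ and $Z\cap P\neq\emptyset$.

\begin{lemma}\label{lem:exposed}
Every candidate $y\in R$ is reachable from $E$ by a $Z$-free path.
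\end{lemma}
\begin{proof}
Otherwise, apply Lemma~\ref{lem:push} with $X=E\subseteq D$. It gives $S_0\subseteq Z$ and $S\in\Ss$ such that $S\subseteq R$, $|S|\le|S_0|$, and $S$ separates $E$ from $S_0$. Every path from $E$ that meets $Z$ also meets $(Z\setminus S_0)\cup S$. By~\eqref{eq:good} this set is good, so (b) holds by Lemma~\ref{lem:good}, contrary to our assumption.
\end{proof}

Call a vertex $v$ \emph{intact} if it is reachable from $A_s$ by a $Z$-free path for every $s\in\sigma(v)$.

\begin{lemma}\label{lem:intact}
Every candidate in $P$ is intact.
\end{lemma}
\begin{proof}
Suppose that $u\in R$ has a path to $v\in P$. Then $\sigma(u)\subseteq\sigma(v)$ and $|\sigma(u)|\ge h=|\sigma(v)|$, so $\sigma(u)=\sigma(v)$ and $u\in P$. If in addition the path is $Z$-free and $u$ is intact, then $v$ is intact. By Lemma~\ref{lem:exposed}, it therefore suffices to prove that every $e\in E\cap P$ is intact. We use induction on the position of $K(e)$ in a topological order of the strong components.

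First note that $K(e)\cap Z=\emptyset$. If $K(e)=\{e\}$, this follows from Lemma~\ref{lem:exposed}, as $e$ is a candidate. Otherwise it holds because (c) fails.

Suppose that $K(e)$ has an in-neighbour in $R$, and hence in $R_i^h$ for some $i\in I$. Then (C2) supplies a candidate $y\in N^-(K(e))\cap R$. By Lemma~\ref{lem:exposed}, some $e'\in E$ has a $Z$-free path to $y$. This path extends through $K(e)$ to a $Z$-free path to $e$. So $e'\in P$, and $K(e')$ strictly precedes $K(e)$, since $y\notin K(e)$. By the induction hypothesis $e'$ is intact, and hence so is $e$.

Suppose now that $K(e)$ has no in-neighbour in $R$. No arc leaves $R$, and $Z\subseteq R\setminus K(e)$. So no vertex of $Z$ has a path to $e$. Every path that ends in $e$ is therefore $Z$-free, and $e$ is intact.
\end{proof}

\begin{lemma}\label{lem:flat}
The set $Z\setminus P$ is good.
\end{lemma}
\begin{proof}
Fix $i=(s,t)\in I$. Every $v\in F_i^h$ is a candidate in $P$ with $s\in\sigma(v)$. By Lemma~\ref{lem:intact}, it is reachable from $A_s$ by a $Z$-free path. Hence $v\notin Z$, and $Z$ separates $v$ from $B_t$. A path of $H^h$ has no vertex in $P$ except possibly the first one. It follows that $Z\setminus P$ separates $F_i^h$ from $B_t$ in $H^h$. By Lemma~\ref{lem:rep}, it also separates $P_i^h$ from $B_t$ in $H^h$.

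Now take an $E_i^h$--$B_t$ path $Q$ in $H$. By~\eqref{eq:good} it meets $Z$. If $Q$ avoids $P$, then it meets $Z\setminus P$. Otherwise, let $v$ be the last vertex of $Q$ in $P$. Then $v\in P_i^h$, and all later vertices of $Q$ have level greater than $h$. So the part of $Q$ from $v$ onwards is a $P_i^h$--$B_t$ path in $H^h$, and it meets $Z\setminus P$. The lemma follows from~\eqref{eq:good}.
\end{proof}

As $Z\cap P\ne\emptyset$, we have found a proper subset of $Z$ that is good. This contradiction proves Lemma~\ref{lem:step}.

\section{Lower bounds}\label{sec:lb}

In both reductions, some arcs are \emph{links}. These may be deleted at a constant positive integer cost, and nothing else may be deleted. To obtain a vertex-deletion instance, first replace each link of cost $\omega$ by $\omega$ paths of length two. Then replace each original nonterminal vertex by $p+1$ copies with the same neighbours.

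A \emph{track} $U$ of length $q$ is a path with vertices $U[0^-],U[0^+],\ldots,U[(q-1)^-],U[(q-1)^+]$, in this order. Its links are the arcs from $U[j^-]$ to $U[j^+]$. The start and the end of every track form a terminal pair, which can be separated only by deleting a link of the track. If exactly one link is deleted, its index $\alpha$ is the \emph{position} of the track. Along such a track,
\begin{itemize}
\item the start reaches $U[j^-]$ if and only if $j\le\alpha$;
\item $U[j^-]$ reaches the end if and only if $j>\alpha$;
\item $U[j^+]$ reaches the end if and only if $j\ge\alpha$.
\end{itemize}

\subsection{An almost tight bound for \dagmc}

In \textsc{Partitioned Subgraph Isomorphism} we are given a pattern graph $\Pi$ with $\kappa$ edges, and a host graph whose vertices are partitioned into classes $\Gamma_u$ for $u\in V(\Pi)$. We must choose one vertex from each class so that the vertices chosen for adjacent pattern vertices are adjacent. Marx~\cite[Corollary~6.3]{marx-tw} proved that, under ETH, this cannot be done in time $f(\kappa)n^{o(\kappa/\log\kappa)}$ for any computable $f$.

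We apply the gadget of~\cite{kppw}, an acyclic version of a gadget of~\cite{mr}, to this problem. Constant costs suffice by a counting argument like the one in~\cite{pw}.

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
For an edge $e=uv$ of $\Pi$, let the class $\Gamma_e$ be the set of host edges between $\Gamma_u$ and $\Gamma_v$. We may assume that all classes are nonempty and that $\Pi$ has no isolated vertices. For every element $x$ of a vertex class or an edge class, create a \emph{selector}: a link $(c_x,c'_x)$ of cost one.

For every edge $e$ of $\Pi$ and each endpoint $u$ of $e$, we build a gadget. Number the edges of $\Gamma_e$ from $0$ to $q-1$ so that edges with the same endpoint in $\Gamma_u$ are consecutive. Take two tracks $U$ and $V$ of length $q$ with links of cost three. Add the arcs from $U[j^-]$ to $V[j^-]$ for all $j$, and an arc from the end of $U$ to the start of $V$. Add the terminal pair formed by the start of $U$ and the end of $V$.

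Let $x$ be an edge of $\Gamma_e$, or a vertex of $\Gamma_u$ incident with such an edge. The numbers of the edges that equal $x$, or contain $x$, form an interval $[a,b]$. Add an arc from $V[a^-]$ to $c_x$, and the terminal pair $(U[b^+],c'_x)$.

The digraph is acyclic, and no path leaves a track and returns to it. Set $p=13\kappa+|V(\Pi)|\le15\kappa$.

Suppose that exactly one link is deleted on each track of a gadget, and that $U$ and $V$ have positions $\alpha$ and $\beta$. The start of $U$ is separated from the end of $V$ if and only if $\alpha\le\beta$. A path from $U[b^+]$ to $c_x$ must use the arc from the end of $U$ to the start of $V$. Such a path exists if and only if $\alpha\le b$ and $a\le\beta$.

Given a copy of $\Pi$ in the host graph, delete the selectors of its vertices and edges. In each gadget, set both positions to the number of the chosen edge. The cost is $p$, and by the previous paragraph all pairs are separated.

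Conversely, take a solution of cost at most $p$. Call a gadget \emph{loose} if more than two of its links are deleted, and let $z$ be the number of loose gadgets. In any other gadget we have $\alpha\le\beta$. Hence the selectors of edge number $\alpha$ and of its endpoint in $\Gamma_u$ are deleted. Each gadget involves two classes and each class is involved in some gadget, so at most $2z$ classes have no deleted selector. There are $2\kappa$ gadgets, so the total cost is at least
\[12\kappa+3z+\kappa+|V(\Pi)|-2z=p+z.\]
Thus $z=0$, and exactly one selector is deleted in each class. Each gadget makes the selected edge incident with the selected vertex, so the selected elements form a copy of $\Pi$.

The reduction takes polynomial time and $p=\Theta(\kappa)$. The theorem follows from the bound of Marx.
\end{proof}

\subsection{A tight bound for \pmc}

Here we use the freedom to choose the separated pairs in order to write many digits into the position of a single track. We start from a matrix problem with constraints on rows and columns. A binary version of this problem was used by Koana, Kumabe and Otachi~\cite{kko}.

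\begin{proof}[Proof of Theorem~\ref{thm:lb-partial}]
Consider CNF formulas with $N$ clauses, at most three literals per clause, and at most three occurrences per variable. By ETH, the sparsification lemma~\cite{ipz} and the usual splitting of variables, there is $\delta>0$ such that their satisfiability cannot be decided in time $O(2^{\delta N})$. Fix a large constant $g$, and assume that $N$ is large in terms of $g$.

\emph{The matrix.} Distribute the variables evenly among $g$ rows. The variables of one row occur in at most $9N/g+3$ clauses. The type of a clause is the set of rows of its variables, so there are at most $g^3$ types. Distribute the clauses of each type evenly among $g$ columns. Then at most
\[3\bigl((9N/g+3)/g+g^3\bigr)\le30N/g^2\]
variables of row $i$ occur in the clauses of column $j$. Let $q=2^{\lfloor30N/g^2\rfloor}$. For each cell $(i,j)$, fix a map from $\{0,\ldots,q-1\}$ onto the assignments to these variables.

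A \emph{line} is a row or a column. A filling of a row with numbers is \emph{legal} if the corresponding assignments agree on common variables. A filling of a column is legal if they satisfy its clauses. The formula is satisfiable if and only if the $g\times g$ matrix can be filled so that all lines are legal.

\emph{The construction.} All links cost one. Terminal pairs are \emph{hard} unless we call them \emph{soft}. For every cell $c$, create a track $W_c$ of length $q$. For every line, with cells $c_1,\ldots,c_g$, create tracks $U_l$ and $V_l$ of length $q^l$ for $1\le l\le g$. Below, $Q=q^{l-1}$, and the indices range over $0\le x<q$ and $0\le y<Q$.
\begin{enumerate}
\item For every $l$, let $W=W_{c_l}$. Add arcs from the end of $U_l$ to the start of $W$, and from the end of $W$ to the start of $V_l$. Add the pairs $(U_l[(xQ)^-],W[x^-])$ and $(W[x^-],V_l[(xQ)^-])$.
\item For every $l\ge2$, add the arcs from $U_{l-1}[y^-]$ to $U_l[(xQ+y)^-]$. Add a \emph{group} of $q$ soft pairs, where pair $x$ leads from the start of $U_{l-1}$ to $U_l[(xQ+Q-1)^+]$.
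\item For every $l\ge2$, add the arcs from $V_l[(xQ+y)^+]$ to $V_{l-1}[y^+]$. Add a group of $q$ soft pairs, where pair $x$ leads from $V_l[(xQ)^-]$ to the end of $V_{l-1}$.
\item For every illegal filling $(x_1,\ldots,x_g)$ of the line, with \emph{code} $\tau=\sum_lx_lq^{l-1}$, add an arc from $U_g[\tau^-]$ to $V_g[\tau^+]$. Add one pair from the start of $U_g$ to the end of $V_g$.
\end{enumerate}
All arcs between tracks go forward in the order $U_1,\ldots,U_g,W,V_g,\ldots,V_1$. So the digraph is acyclic, and no path returns to a track it has left.

Let $p=5g^2$, the number of tracks. There are $\gamma=4g(g-1)$ groups of soft pairs. Repeat every hard pair $\gamma q+1$ times; the copies can be made distinct by giving each a new source with one arc to the old source. We require the number of separated pairs to be at least the number of hard copies plus $\gamma$.

\emph{Correctness.} There are only $\gamma q$ soft pairs, so a solution separates all hard pairs. It therefore deletes exactly one link on each track. Consider any such choice of links, and fix a line. Let $\alpha_l$, $\beta_l$ and $x_l$ be the positions of $U_l$, $V_l$ and $W_{c_l}$. The pairs of the four items behave as follows.
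\begin{enumerate}
\item A path for one of these pairs must use the direct arc between its two tracks. All the pairs are separated if and only if $\alpha_l\ge x_lQ$ and $\beta_l<(x_l+1)Q$.
\item The last vertex at which the source can enter $U_l$ before the sink of pair $x$ is $U_l[(xQ+\alpha_{l-1})^-]$. So pair $x$ is separated if and only if $xQ+\alpha_{l-1}\le\alpha_l<(x+1)Q$.
\item Symmetrically, pair $x$ is separated if and only if $xQ\le\beta_l\le xQ+\beta_{l-1}$.
\item The source does not reach the end of $U_g$. So the pair is separated if and only if no illegal code $\tau$ satisfies $\beta_g\le\tau\le\alpha_g$.
\end{enumerate}
Put $\tau_l=\sum_{j\le l}x_jq^{j-1}$. Given a matrix with legal lines, use its entries as the positions of the tracks $W_c$, and set $\alpha_l=\beta_l=\tau_l$. This separates all hard pairs and one pair of every group.

Conversely, at most one pair of a group can be separated, so a solution separates exactly one in each group. We show by induction that $\beta_l\le\tau_l\le\alpha_l$. For $l=1$ this is item~1. For $l\ge2$, item~1 shows that the pair $x$ separated in item~2 has $x\ge x_l$. Hence $\alpha_l\ge xQ+\alpha_{l-1}\ge\tau_l$. In the same way, the pair $x$ separated in item~3 has $x\le x_l$, and $\beta_l\le xQ+\beta_{l-1}\le\tau_l$. By item~4, the code $\tau_g$ is legal. So the positions of the tracks $W_c$ form a matrix with legal lines.

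\emph{The running time.} With constants depending on $g$, the instance has $r=O(q^2)$ pairs and $n=O(q^g)$ vertices, and it is built in time $q^{O(g)}N^{O(1)}$. An algorithm as in the statement would thus decide the formula in time $O(q^{\eta(g)}N^{O(1)})$ for some function $\eta(g)=o(g^2)$. As $q^{\eta(g)}\le2^{30N\eta(g)/g^2}$, this contradicts the choice of $\delta$ when $g$ is large enough.
\end{proof}

\section{Conclusions}\label{sec:conc}

On DAGs, the number of terminal pairs costs only a factor of $r^{O(p)}$. Two gaps remain. The main one is the factor $2^{O(p^2)}$, which arises because each of up to $p$ steps chooses among $2^{O(p)}r^{O(1)}$ candidates. We have neither obtained nor excluded a running time of $(rp)^{O(p)}n^{O(1)}$. The other is the factor $\log p$ in Theorem~\ref{thm:lb}. The proof of Theorem~\ref{thm:lb-partial} avoids this loss by using groups of pairs of which only one must be separated, and we do not know how to simulate such groups in \mc{}.

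\end{document}
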